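\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}
\newcommand{\three}{\mathbf 3}

\title{A SHORT PROOF OF PERFECTNESS FOR\\ YAMANE'S CRYSTALS OF $U_q(G_2^{(1)})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

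\section{Introduction}

A \emph{crystal base}, in the sense of Kashiwara \cite{K}, replaces a module over a quantized enveloping algebra by a colored oriented graph. For affine algebras, Kang, Kashiwara, Misra, Miwa, Nakashima and Nakayashiki \cite{KMN1,KMN2} singled out certain finite graphs, the \emph{perfect crystals}. A perfect crystal of level $l$ describes the crystals of the highest weight modules of level $l$ by paths. The main requirement is that $\ve(b)$ has level at least $l$ for every vertex $b$, and that each dominant weight of level $l$ occurs exactly once as $\ve(b)$ and exactly once as $\vp(b)$.

For the non-exceptional types, perfect crystals of all levels were found in \cite{KMN1}; see also \cite{OS,FOS}. In \cite{Y}, Yamane found them for $G_2^{(1)}$. He computes a whole $R$-matrix, defines $\tf_0$ through a case-by-case bijection between tableaux of types $A_2$ and $G_2$, and then looks for the minimal elements among the tableaux. Later Misra, Mohamad and Okado \cite{MMO} gave coordinates on these crystals, from which the minimal elements can be read off. Their description rests on the explicit construction of the crystals of type $D_4^{(3)}$ in \cite{KMOY}; a recent account is in \cite{H}. Level one was treated for all types in \cite{BFKL}. As far as we know, every existing proof for general $l$ first determines all the $0$-arrows.

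In this paper we prove Yamane's theorem, including both of his decompositions of the crystal, after determining a single $0$-string. No tableaux or coordinates of type $G_2$ are used. The proof has three steps.

\begin{enumerate}
\item In \S\ref{sec:fusion} we construct a module $V^l$ with a crystal pseudo-base. This step combines known methods (compare \cite[Remark 3.1]{OS}): the fusion construction of \cite{KMN1}, and Chari's bound \cite{C,CM} obtained at $q=1$. Only one eigenvalue of the $R$-matrix has to be computed.

\item In \S\ref{sec:select} we bound the level. On the classical component $B^{G_2}(k\Lambda_1)$ we have
\[
\ve_0+\vp_0\ge 2(l-k),\qquad 2(\ve_1+\vp_1)+(\ve_2+\vp_2)\ge 2k .
\]
The sum of these inequalities is the required bound, and the case of equality shows that a minimal element $b$ is determined by $\ve(b)$.

\item In \S\ref{sec:exist} we obtain the minimal elements by multiplication. There are products $V^l\times V^m\to V^{l+m}$ under which weight vectors are not zero divisors. So only the three fundamental weights need to be treated, and for them we count dimensions in $V^1$ and $V^2$.
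\end{enumerate}

Steps 2 and 3 replace the combinatorial part of \cite{Y}, and we have not seen them elsewhere. The decomposition of type $A_2$ comes from Weyl's character formula. For the connectedness of $B^l\otimes B^l$ we keep Yamane's short argument.

No result of \cite{Y} is assumed. Besides standard facts on Kac--Moody algebras, quantum groups and crystals, we quote two general results, Propositions \ref{prop:criterion} and \ref{prop:R}, both older than \cite{Y}. We do not use extremal weight modules or character formulas for Kirillov--Reshetikhin modules. The proof does not give a formula for $\tf_0$ on every element; for that see \cite{Y,MMO}.

\section{Results}

Let $I=\{0,1,2\}$ index the Dynkin diagram of $G_2^{(1)}$, with $1$ the middle node and $\alpha_2$ the short root. For a crystal $B$, let $\imath_0^*(B)$ and $\imath_2^*(B)$ be obtained by erasing the arrows of color $0$ and of color $2$ respectively. They are crystals for $U_q(G_2)$ and $U_q(A_2)$. The following statements contain Proposition 2.1 and Theorem 2.2 of \cite{Y}.

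\begin{proposition}\label{prop:main}
For each $l\ge1$ there is a finite-dimensional irreducible $U_q'(G_2^{(1)})$-module $V^l$ with a crystal pseudo-base, whose crystal $B^l$ satisfies
\begin{align}
\imath_0^*(B^l)&\cong\bigoplus_{k=0}^l B^{G_2}(k\Lambda_1),\label{eq:G2}\\
\imath_2^*(B^l)&\cong\bigoplus_{i=0}^{[l/2]}\ \bigoplus_{i\le j_1,j_0\le l-i}B^{A_2}(j_1\Lambda_1+j_0\Lambda_0).\label{eq:A2}
\end{align}
\end{proposition}

\begin{theorem}\label{thm:main}
$B^l$ is perfect of level $l$, and its minimal elements have weight zero.
\end{theorem}

\section{Preliminaries}

\subsection{Notation}

Put $a_{ij}=\langle h_i,\alpha_j\rangle$, so that $a_{01}=a_{10}=a_{12}=-1$, $a_{21}=-3$ and $a_{02}=a_{20}=0$. The central element is $c=h_0+2h_1+h_2$. Let $U=U_q'(G_2^{(1)})$ be the quantum affine algebra over $\Q(q)$, with generators $e_i,f_i,q^h$ $(h\in\sum_i\Z h_i)$. We put $q_0=q_1=q^3$, $q_2=q$, $t_i=q_i^{h_i}$ and $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$, and write $e_i^{(n)},f_i^{(n)}$ for the divided powers. The comultiplication is
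\[
\Delta(e_i)=e_i\otimes t_i^{-1}+1\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes1+t_i\otimes f_i,\qquad \Delta(q^h)=q^h\otimes q^h .
\]

A \emph{module} means a finite-dimensional $U$-module which is the sum of its weight spaces $M_\lambda$, $\lambda\in P_{cl}=\bigoplus_i\Z\Lambda_i$. Its weights have level zero, and we identify them with weights of $G_2$. The positive roots of $G_2$ are
\[
\alpha_2,\qquad \alpha_1+s\alpha_2\ \ (0\le s\le3),\qquad \theta=2\alpha_1+3\alpha_2=-\alpha_0 .
\]
The fundamental weights of $G_2$ are $\varpi_1=\theta$ and $\varpi_2$. We write $V(\lambda)$ for the irreducible $U_q(G_2)$-module with highest weight $\lambda$ and $B(\lambda)$ for its crystal. Thus $B^{G_2}(k\Lambda_1)=B(k\theta)$. For a module $M$ and an invertible scalar $x$, let $M[x]$ be $M$ with $e_0,f_0$ replaced by $xe_0,x^{-1}f_0$.

\subsection{Crystal base}

Let $A\subset\Q(q)$ be the ring of functions regular at $q=0$. A crystal pseudo-base $(L,B_{ps})$ of a module $M$ is defined like a crystal base, except that $B_{ps}=B'\sqcup(-B')$ for a basis $B'$ of $L/qL$. Its crystal is $B=B_{ps}/\{\pm1\}$. As usual, $\ve_i(b)$ and $\vp_i(b)$ are the numbers of times that $\te_i$ and $\tf_i$ can be applied to $b$. We use the following standard facts \cite{K,KMN1,KMN2}.

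\begin{itemize}
\item[(B1)] For $J\subsetneq I$, the arrows with colors in $J$ make $B$ a disjoint union of highest weight crystals, one for each irreducible summand of $M$ over the subalgebra of type $J$. In particular, $0$-arrows preserve $\ve_2,\vp_2$, and $2$-arrows preserve $\ve_0,\vp_0$.

\item[(B2)] The operator $\tf_i$ acts on the left factor of $b\otimes b'$ if $\vp_i(b)>\ve_i(b')$, and on the right factor otherwise. The multiplicity of $V(\mu)$ in $V(\lambda)\otimes V(\nu)$ is the number of $b\in B(\nu)$ with $\wt b=\mu-\lambda$ and $\ve_i(b)\le\langle h_i,\lambda\rangle$ for $i=1,2$.

\item[(B3)] Write elements of tensor powers of $\one\xrightarrow{1}\two\xrightarrow{0}\three$ as words. Then $B^{A_2}(p\Lambda_1+r\Lambda_0)$ is the component of $\one^{p+r}\two^r$. For a word, $\vp_0$ is the maximum of $\#\two-\#\three$ over final segments, and $\ve_0$ is the maximum of $\#\three-\#\two$ over initial segments, empty segments included. The same holds for $\vp_1,\ve_1$ with $\one,\two$ in place of $\two,\three$.
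\end{itemize}

\begin{lemma}\label{lem:leading}
Let $M$ have a crystal pseudo-base, and let $v\in M$ be a nonzero weight vector. There is $b\in B$ of the same weight such that, for all $i$ and $n$, $e_i^nv=0$ implies $\te_i^nb=0$, and $f_i^nv=0$ implies $\tf_i^nb=0$.
\end{lemma}

\begin{proof}
Rescale $v$ so that $v\in L\setminus qL$, and take any $b\in B'$ which occurs in $v\bmod qL$. By the representation theory of $U_q(\mathfrak{sl}_2)$, the operators $e_i^n$ and $\te_i^n$ have the same kernel in $M$. The elements of $B'$ which $\te_i^n$ does not kill have linearly independent images. So $e_i^nv=0$ gives $\te_i^nb=0$. The argument for $f_i$ is the same.
\end{proof}

\subsection{Perfect crystal}

Put $\ve(b)=\sum_i\ve_i(b)\Lambda_i$ and $\vp(b)=\sum_i\vp_i(b)\Lambda_i$, so that $\wt b=\vp(b)-\ve(b)$. Let $(P_{cl}^+)_l$ be the set of $\Lambda\in\sum_i\Z_{\ge0}\Lambda_i$ with $\langle c,\Lambda\rangle=l$.

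\begin{definition}[{\cite[Definition 4.6.1]{KMN2}}]\label{def:perfect}
A crystal $B$ is \emph{perfect of level $l$} if:
\begin{enumerate}
\item[(1)] $B\otimes B$ is connected;
\item[(2)] for some $\lambda_0$, all weights of $B$ lie in $\lambda_0-\Z_{\ge0}\alpha_1-\Z_{\ge0}\alpha_2$, and exactly one element has weight $\lambda_0$;
\item[(3)] $B$ is the crystal of a crystal pseudo-base of a module;
\item[(4)] $\langle c,\ve(b)\rangle\ge l$ for all $b\in B$;
\item[(5)] $\ve$ and $\vp$ map the \emph{minimal elements}, those with $\langle c,\ve(b)\rangle=l$, bijectively onto $(P_{cl}^+)_l$.
\end{enumerate}
\end{definition}

Let $\psi$ be the anti-involution of $U$ with $\psi(q^h)=q^h$, $\psi(e_i)=q_i^{-1}t_i^{-1}f_i$ and $\psi(f_i)=q_i^{-1}t_ie_i$. A pairing of two modules is \emph{admissible} if $(Xv,v')=(v,\psi(X)v')$ for all $X\in U$. Since $\Delta\psi=(\psi\otimes\psi)\Delta$, tensor products of admissible pairings are admissible.

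A \emph{prepolarization} of $M$ is a symmetric admissible pairing of $M$ with itself. It is also an admissible pairing of $M[x]$ with $M[x^{-1}]$. Write $\|v\|^2=(v,v)$. If $v$ is a weight vector and $n=\langle h_i,\wt v\rangle$, the commutation relation of $e_i$ and $f_i$ gives
\begin{gather}
\|e_iv\|^2=q_i^{-2n}\bigl(\|f_iv\|^2-q_i^{n-1}[n]_i\|v\|^2\bigr),\label{eq:norm1}\\
\|e_i^{(s)}v\|^2=q_i^{s(-n-s)}\begin{bmatrix}-n\\ s\end{bmatrix}_i\|v\|^2\in(1+qA)\|v\|^2
\quad\text{if } f_iv=0,\ 0\le s\le -n.\label{eq:norm2}
\end{gather}

Let $K$ be the ring of fractions $f/g$ with $f\in\Z[q^{\pm1}]$ and $g\in1+q\Z[q]$. Let $U_K$ be the $K$-subalgebra of $U$ generated by the $e_i,f_i,q^h$. It contains the divided powers.

\begin{proposition}[{\cite[Propositions 2.6.1, 2.6.2]{KMN1}; see \cite[Proposition 2.1]{OS}}]\label{prop:criterion}
Let $M$ be a module with a prepolarization, and let $M_K$ be a $U_K$-submodule with $(M_K,M_K)\subset K$. Let $\lambda_0,\dots,\lambda_m$ be dominant weights of $G_2$. Assume that
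\begin{enumerate}
\item[\rm(i)] $\dim M_{\lambda_k}\le\sum_j\dim V(\lambda_j)_{\lambda_k}$ for all $k$;
\item[\rm(ii)] there are $w_k\in M_K$ of weight $\lambda_k$ with $(w_j,w_k)\in\delta_{jk}+qA$ and
$\|e_iw_k\|^2\in q\,q_i^{-2(1+\langle h_i,\lambda_k\rangle)}A$ for $i=1,2$.
\end{enumerate}
Then the form is positive definite (for the order on $\Q(q)$ in which $q$ is positive and infinitesimal), $M\cong\bigoplus_kV(\lambda_k)$ over $U_q(G_2)$, and $M$ has a crystal pseudo-base.
\end{proposition}

\begin{proposition}[\cite{D,FR}]\label{prop:R}
Let $M$ be a module and let $x,y$ be indeterminates. Over $\Q(q)(x,y)$ there is a $U$-linear isomorphism $R:M[x]\otimes M[y]\to M[y]\otimes M[x]$.
\end{proposition}

Indeed, the universal $R$-matrix gives such an isomorphism whose entries are formal series in the ratio of $x$ and $y$. The equations for $U$-linearity are linear with rational coefficients, so they also have an invertible rational solution.

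\section{Level-one representation and fusion construction}\label{sec:fusion}

\subsection{The module $V$ and its prepolarization}

We write the $15$-dimensional module of \cite{Y,BFKL} in a basis modelled on Lusztig's basis of the adjoint representation \cite{L}. Let $V$ have basis vectors $v_\beta$ of weight $\beta$, one for each root $\beta$ of $G_2$, and $z_0,z_1,z_2$ of weight $0$.

Fix $i\in I$. For each maximal string $\beta,\beta-\alpha_i,\dots,\beta-n\alpha_i$ of weights, let $v^0,\dots,v^n$ be the corresponding basis vectors, where $z_i$ is used for the weight $0$. With $v^{-1}=v^{n+1}=0$, put
\begin{gather*}
f_iv^s=[s+1]_i\,v^{s+1},\qquad e_iv^s=[n-s+1]_i\,v^{s-1},\\
e_iz_j=[-a_{ji}]_j\,v_{\alpha_i},\qquad f_iz_j=[-a_{ji}]_j\,v_{-\alpha_i}\qquad(j\ne i).
\end{gather*}

The relation for $[e_i,f_i]$ is immediate. Let $i\ne j$. For weight reasons, $[e_i,f_j]=0$ has to be checked only on $v_{\alpha_j}$, on $v_{-\alpha_i}$ and, when $\{i,j\}=\{0,2\}$, on the eight vectors $v_{\pm(\alpha_1+s\alpha_2)}$. These eight vectors form the tensor product of a $0$-string and a $2$-string, and
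\[
e_if_jv_{\alpha_j}=[-a_{ji}]_j\,v_{\alpha_i}=f_je_iv_{\alpha_j},\qquad
e_if_jv_{-\alpha_i}=[-a_{ij}]_i\,v_{-\alpha_j}=f_je_iv_{-\alpha_i}.
\]
When the $e_i,f_i$ act nilpotently, the Serre relations follow from the other relations \cite[Appendix B]{KMPY}. Hence $V$ is a module.

Define a form on $V$ by making distinct weight spaces orthogonal and putting
\[
\|v_\beta\|^2=1\ \ (\beta\text{ long}),\qquad \|v_\beta\|^2=q^2[3]_2\ \ (\beta\text{ short}),\qquad (z_i,z_j)=q_i(v_{\alpha_i},e_iz_j).
\]
It is symmetric, since $(z_i,z_j)$ equals $q^3$, $q^3[3]_2$, $0$ for $\{i,j\}=\{0,1\},\{1,2\},\{0,2\}$. Admissibility means that $(f_iv,v')=q_i^{\langle h_i,\wt v\rangle-1}(v,e_iv')$. If $v$ or $v'$ has weight $0$, this follows from the definition of $(z_i,z_j)$. On the other strings, where $n$ is $0$, $1$ or $3$, it reads $[s+1]_i\|v^{s+1}\|^2=q_i^{n-2s-1}[n-s]_i\|v^s\|^2$, which holds. So the form is a prepolarization.

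\subsection{One eigenvalue of the $R$-matrix}

Put $u=v_\theta$ and $u'=f_1u=v_{\theta-\alpha_1}$. We apply Proposition \ref{prop:R} to $V$, and normalize $R$ so that it fixes $u\otimes u$.

\begin{lemma}\label{lem:two}
Let $a\in\Q(q)^\times$. In the submodule of $V[a]\otimes V[q_1^2a]$ generated by $u\otimes u$, every vector of weight $2\theta-\alpha_1$ is a multiple of $f_1(u\otimes u)=u'\otimes u+q_1u\otimes u'$.
\end{lemma}

\begin{proof}
In $V[x]\otimes V[y]$, this weight space has the basis $f_1(u\otimes u)$ and $w=u\otimes u'-q_1u'\otimes u$. The first vector is fixed by $R$. The second spans the kernel of $e_1$, so $Rw=\gamma w$ for a scalar $\gamma$. We have $f_2^{(3)}w=u\otimes v_{\alpha_1}-q_1v_{\alpha_1}\otimes u$. Since $f_0$ kills $u,u',v_{\alpha_1}$, and $f_0f_1v_{\alpha_1}=f_0z_1=u$, we get
\[
f_0f_1f_2^{(3)}w=(q_1^{-1}y^{-1}-q_1x^{-1})\,u\otimes u=\frac{x-q_1^2y}{q_1xy}\,u\otimes u .
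\]
Applying $R$ gives $\gamma=(x-q_1^2y)/(y-q_1^2x)$.

For $X\in U$, let $\kappa(x,y)$ be the coefficient of $w$ in the component of $X(u\otimes u)$ of weight $2\theta-\alpha_1$. It is a Laurent polynomial in $x,y$. Applying $R$ gives $\kappa(y,x)=\gamma\,\kappa(x,y)$. Since $\gamma$ vanishes at $x=q_1^2y$, we obtain $\kappa(a,q_1^2a)=0$.
\end{proof}

\subsection{Fusion construction}

For $l\ge1$, put $u_l=u^{\otimes l}$ and
\[
V^l=Uu_l\subset V[q_1^{1-l}]\otimes V[q_1^{3-l}]\otimes\cdots\otimes V[q_1^{l-1}].
\]
All weights of $V^l$ lie in $l\theta-\Z_{\ge0}\alpha_1-\Z_{\ge0}\alpha_2$, and
\begin{equation}\label{eq:top}
\dim V^l_{l\theta}=1,\qquad \dim V^l_{l\theta-\alpha_2}=0,\qquad \dim V^l_{l\theta-\alpha_1}\le1 .
\end{equation}
Only the last assertion needs proof. For each $s<l$, the module $V^l$ lies in the submodule $V^{\otimes(s-1)}\otimes U(u\otimes u)\otimes V^{\otimes(l-s-1)}$. So if $\sum_sc_s\,u^{\otimes(s-1)}\otimes u'\otimes u^{\otimes(l-s)}$ belongs to $V^l$, then $c_{s+1}=q_1c_s$ by Lemma \ref{lem:two}.

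The proof of the next lemma follows Chari \cite{C}.

\begin{lemma}\label{lem:upper}
Over $U_q(G_2)$, the module $V^l$ is isomorphic to a submodule of $\bigoplus_{k=0}^lV(k\theta)$.
\end{lemma}

\begin{proof}
Let $\mathcal O\subset\Q(q)$ be the ring of functions regular at $q=1$. Let $M$ be the $\mathcal O$-span of all monomials in the $e_i,f_i$ applied to $u_l$. It lies in the $\mathcal O$-span of the basis of $V^{\otimes l}$, so it is a lattice in $V^l$. Hence its specialization $\bar M=M\otimes_{\mathcal O}\C$ at $q=1$ has the same character as $V^l$. On $\bar M$ the Chevalley--Serre relations hold and $c=0$. So $\bar M$ is a module over $\g[t^{\pm1}]$ generated by $u_l$, where $\g=\n^-\oplus\mathfrak h\oplus\n^+$ is the Lie algebra $G_2$ \cite[Theorems 7.4, 9.11]{Kac}.

By weights and \eqref{eq:top}, the vector $u_l$ is killed by $\n^+[t^{\pm1}]$ and $\g_{-\alpha_2}[t^{\pm1}]$, and it is an eigenvector of $\mathfrak h[t^{\pm1}]$. Therefore $\bar M=U(\n^-[t^{\pm1}])u_l$. Put
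\[
\mathfrak a=\{p\in\C[t^{\pm1}]\mid (f_1\otimes p)u_l=0\}.
\]
Taking brackets with $h_1\otimes t^{\pm1}$ shows that $\mathfrak a$ is an ideal. By \eqref{eq:top} it has codimension at most one, so $\C[t^{\pm1}]=\C+\mathfrak a=\C+\C t+\mathfrak a^2$. Taking brackets again, we see that $u_l$ is killed by $\g_{-\alpha_1-s\alpha_2}\otimes\mathfrak a$ for $0\le s\le3$, and then by $\g_{-\theta}\otimes\mathfrak a^2$.

Thus $\n^-[t^{\pm1}]$ is spanned by $\n^-$, the line $\g_{-\theta}\otimes t$, and elements which kill $u_l$. The Poincar\'e--Birkhoff--Witt theorem gives
\[
\bar M=\sum_{j\ge0}U(\n^-)(\g_{-\theta}\otimes t)^ju_l .
\]
So the weights of $\bar M/\n^-\bar M$ have the form $(l-j)\theta$ and occur at most once. These are the highest weights of the $\g$-module $\bar M$.
\end{proof}

\begin{lemma}\label{lem:form}
$V^l$ has a prepolarization with $\|u_l\|^2=1$ and $(U_Ku_l,U_Ku_l)\subset K$.
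\end{lemma}

\begin{proof}
For $X\in U$, let $\tau_X(x_1,\dots,x_l)$ be the coefficient of $u_l$ in $Xu_l\in V[x_1]\otimes\cdots\otimes V[x_l]$. This Laurent polynomial is symmetric, as one sees by applying $R$ to adjacent factors. The admissible pairing with $V[x_1^{-1}]\otimes\cdots\otimes V[x_l^{-1}]$ gives
$\tau_X(x_1,\dots,x_l)=\tau_{\psi(X)}(x_1^{-1},\dots,x_l^{-1})$.

Let $\tau(X)$ be the value of $\tau_X$ at $(q_1^{1-l},\dots,q_1^{l-1})$. Inversion permutes these parameters, so $\tau\circ\psi=\tau$. Put $(Xu_l,Yu_l)=\tau(\psi(X)Y)$. The right side is symmetric in $X$ and $Y$, and depends on $Y$ only through $Yu_l$. So the form is well defined, and it is clearly admissible. Finally, $\psi$ preserves $U_K$, and $\tau(U_K)\subset K$ because the generators act by matrices over $\Z[q^{\pm1}]$.
\end{proof}

\begin{proposition}\label{prop:module}
$V^l$ is irreducible, its prepolarization is nondegenerate, and it has a crystal pseudo-base. Over $U_q(G_2)$ it is isomorphic to $\bigoplus_{k=0}^lV(k\theta)$.
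\end{proposition}

\begin{proof}
As in \cite[Proposition 3.4.5]{KMN1}, we apply Proposition \ref{prop:criterion} with $M_K=U_Ku_l$, $\lambda_k=k\theta$ and $w_k=e_0^{(l-k)}u_l$ for $0\le k\le l$. Condition (i) follows from Lemma \ref{lem:upper}.

The $w_k$ are orthogonal because their weights differ, and $e_2w_k=0$ because $e_2$ commutes with $e_0$. By weights, $f_0$ kills $u_l$ and $f_1u_l$, on whose weights $h_0$ takes the values $-2l$ and $1-2l$. Also $\|f_1u_l\|^2=q_1^{l-1}[l]_1\in1+qA$ by \eqref{eq:norm1}. Since $f_1w_k=e_0^{(l-k)}f_1u_l$, formula \eqref{eq:norm2} shows that $\|w_k\|^2$ and $\|f_1w_k\|^2$ lie in $1+qA$. Now \eqref{eq:norm1} gives $\|e_1w_k\|^2\in q_1^{-2k}A$, and (ii) holds.

It remains to prove irreducibility. As the form is positive definite, $V^l$ is the direct sum of any submodule and its orthogonal complement. One of the two contains the generator $u_l$.
\end{proof}

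We define $B^l$ to be the crystal of $V^l$. It satisfies \eqref{eq:G2} by (B1). It also satisfies conditions (2) and (3) of Definition \ref{def:perfect}, with $\lambda_0=l\theta$.

\section{Perfectness of the crystals}

\subsection{Structure of $B^l$}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Only \eqref{eq:A2} remains, and by (B1) it is an identity of characters. The roots $\alpha_1,\alpha_0$ form a base of the system of long roots of $G_2$. Let $\chi_{p,r}$ be the character of $B^{A_2}(p\Lambda_1+r\Lambda_0)$.

The Weyl group of $G_2$ is the product of that of $A_2$ with $\{\pm1\}$. The weight $k\theta+\varpi_1+\varpi_2$ takes the values $k+1$ and $k+2$ on the coroots of the long roots $\alpha_1$ and $\theta-\alpha_1$. So the Weyl numerator of $V(k\theta)$, divided by the Weyl denominator of $A_2$, is $\pm(\chi_{k+1,k}-\chi_{k,k+1})$, with a sign independent of $k$. Dividing by the case $k=0$, we obtain the following instance of the formula of \cite{GKRS}:
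\begin{equation}\label{eq:weyl}
(\chi_{1,0}-\chi_{0,1})\ch V(k\theta)=\chi_{k+1,k}-\chi_{k,k+1}.
\end{equation}

The right side of \eqref{eq:A2} has character $\chi=\sum N(p,r)\chi_{p,r}$, where $N$ vanishes outside $[0,l]^2$ and
\[
N(p,r)=1+\min(p,r,l-p,l-r)=1+\tfrac12\bigl(l-|p+r-l|-|p-r|\bigr)\quad\text{on }[-1,l+1]^2 .
\]
By Pieri's rule, the coefficient of $\chi_{p,r}$ in $(\chi_{1,0}-\chi_{0,1})\chi$ is
\[
N(p-1,r)+N(p+1,r-1)+N(p,r+1)-N(p,r-1)-N(p-1,r+1)-N(p+1,r).
\]
Functions of $p+r$ contribute nothing to this expression. So for $0\le p,r\le l$ and $d=p-r$ it equals
\[
|d+1|-|d-1|-\tfrac12\bigl(|d+2|-|d-2|\bigr)=\delta_{d,1}-\delta_{d,-1}.
\]
For $p>l$ it equals $N(p-1,r)-N(p-1,r+1)$, which is $1$ at $(p,r)=(l+1,l)$ and $0$ elsewhere. The case $r>l$ follows by antisymmetry. Hence
$(\chi_{1,0}-\chi_{0,1})\chi=\sum_{k=0}^l(\chi_{k+1,k}-\chi_{k,k+1})$,
and \eqref{eq:weyl} gives $\chi=\ch V^l$.
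\end{proof}

For $0\le k\le l$, let $b_k$ and $b_{-k}$ be the highest and the lowest element of the component $B(k\theta)$ of $B^l$. These elements form the one $0$-string that we need.

\begin{lemma}\label{lem:string}
$b_{-l}\xrightarrow{0}b_{-l+1}\xrightarrow{0}\cdots\xrightarrow{0}b_l$ is a complete $0$-string. In particular $\vp_0(b_k)=l-k$ and $\ve_0(b_k)=l+k$ for $-l\le k\le l$.
\end{lemma}

\begin{proof}
By \eqref{eq:A2}, $B^l$ contains $B^{A_2}(l\Lambda_1+l\Lambda_0)$. In it, $\tf_1^l(\one^{2l}\two^l)=\two^l\one^l\two^l$ has weight $-l\theta$, so it is $b_{-l}$. This word has $\ve_0=0$, and $\tf_0$ changes its letters $\two$ into $\three$ from left to right. Its $0$-string therefore consists of the words
\[
\three^{l-k}\two^k\one^l\two^l\ \ (\text{weight }-k\theta),\qquad
\three^l\one^l\three^k\two^{l-k}\ \ (\text{weight }k\theta),\qquad 0\le k\le l.
\]
By (B3), the words of the first kind have $\vp_1=0$, and those of the second kind have $\ve_1=0$. By (B1), all of them have $\ve_2=\vp_2=0$, as $b_{-l}$ does. So they are the elements $b_{-k}$ and $b_k$.
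\end{proof}

\subsection{Selection of minimal elements}\label{sec:select}

\begin{lemma}\label{lem:zero}
If $b\in B(k\theta)\subset B^l$, then $\vp_0(b)\ge l-k$ and $\ve_0(b)\ge l-k$.
\end{lemma}

\begin{proof}
The operator $\tf_1$ changes a letter $\one$ into $\two$. So by (B3), $\tf_1$ does not decrease $\vp_0$, and $\te_1$ does not decrease $\ve_0$. (This monotonicity is among Stembridge's axioms \cite{S}.) The operators $\tf_2,\te_2$ change neither function. Now $b$ is reached from $b_k$ by $\tf_1,\tf_2$, and from $b_{-k}$ by $\te_1,\te_2$. Hence $\vp_0(b)\ge\vp_0(b_k)$ and $\ve_0(b)\ge\ve_0(b_{-k})$, and Lemma \ref{lem:string} applies.
\end{proof}

For a weight $\lambda$ of $G_2$, put $|\lambda|=\langle2h_1+h_2,\lambda\rangle$. Then $|\alpha_1|=1$, $|\alpha_2|=0$ and $|\theta|=2$.

\begin{lemma}\label{lem:classical}
For $b\in B(k\theta)$, put $\lambda=\ve_1(b)\varpi_1+\ve_2(b)\varpi_2$ and $\mu=\vp_1(b)\varpi_1+\vp_2(b)\varpi_2$. Then $|\lambda|+|\mu|\ge2k$. If equality holds, then $\ve_2(b)=\vp_2(b)$, and $b$ is determined by $k,\lambda,\mu$.
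\end{lemma}

\begin{proof}
All representations of $G_2$ are self-dual. So the multiplicity of $V(\mu)$ in $V(\lambda)\otimes V(k\theta)$ equals that of $V(k\theta)$ in $V(\lambda)\otimes V(\mu)$. By (B2), the sets
\begin{align*}
S&=\{b'\in B(k\theta)\mid \wt b'=\mu-\lambda,\ \ve_i(b')\le\langle h_i,\lambda\rangle\ (i=1,2)\},\\
S'&=\{b'\in B(\mu)\mid \wt b'=k\theta-\lambda,\ \ve_i(b')\le\langle h_i,\lambda\rangle\ (i=1,2)\}
\end{align*}
have the same size. Since $b\in S$, the weight $k\theta-\lambda$ occurs in $B(\mu)$. Thus $\lambda+\mu-k\theta=r\alpha_1+s\alpha_2$ with $r,s\ge0$, and $|\lambda|+|\mu|-2k=r\ge0$.

Suppose $r=0$. The only element of $B(\mu)$ of weight $\mu-s\alpha_2$ is obtained from the highest element by $\tf_2^s$. So $S'$ has one element, and $S=\{b\}$. The existence of this element gives $s\le\vp_2(b)$, and its membership in $S'$ gives $s\le\ve_2(b)$. Evaluating $\lambda+\mu-k\theta=s\alpha_2$ on $h_2$ gives $\ve_2(b)+\vp_2(b)=2s$. Hence $\ve_2(b)=\vp_2(b)=s$.
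\end{proof}

\begin{proposition}\label{prop:level}
Every $b\in B^l$ satisfies $\langle c,\ve(b)\rangle\ge l$. If $b$ is minimal, then $\ve(b)=\vp(b)$, and $b$ is determined by $\ve(b)$.
\end{proposition}

\begin{proof}
Let $b\in B(k\theta)$, with $\lambda,\mu$ as above. Since $\langle c,\wt b\rangle=0$, the two lemmas give
\[
2\langle c,\ve(b)\rangle=\langle c,\ve(b)+\vp(b)\rangle=\ve_0(b)+\vp_0(b)+|\lambda|+|\mu|\ge2(l-k)+2k=2l .
\]
If equality holds, then $\ve_0(b)=\vp_0(b)=l-k$ and $|\lambda|+|\mu|=2k$, so $\ve_2(b)=\vp_2(b)$. Thus $\wt b$ vanishes on $h_0$, $h_2$ and $c$, that is, $\ve(b)=\vp(b)$. Now $\ve(b)$ determines $k,\lambda,\mu$, and these determine $b$.
\end{proof}

\subsection{Existence of minimal elements}\label{sec:exist}

By definition, $V^{l+m}$ is a submodule of $V^l[q_1^{-m}]\otimes V^m[q_1^{l}]$. The latter has an admissible pairing with $V^l[q_1^{m}]\otimes V^m[q_1^{-l}]$. Since the form on $V^{l+m}$ is nondegenerate, the inclusion has an adjoint
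\[
\pi:V^l[q_1^{m}]\otimes V^m[q_1^{-l}]\longrightarrow V^{l+m}.
\]
This map is $U$-linear and sends $u_l\otimes u_m$ to $u_{l+m}$. We write $v\cdot v'=\pi(v\otimes v')$. The next proof adapts the familiar argument that the Cartan product has no zero divisors.

\begin{lemma}\label{lem:product}
Let $v\in V^l$ and $v'\in V^m$ be nonzero weight vectors.
\begin{enumerate}
\item[\rm(i)] If $e_i^{a+1}v=0$ and $e_i^{a'+1}v'=0$, then $e_i^{a+a'+1}(v\cdot v')=0$.
\item[\rm(ii)] $v\cdot v'\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X$ is one of the $e_i,f_i$, the $q$-binomial formula gives
\begin{equation}\label{eq:binomial}
X^n(v\otimes v')=\sum_{s=0}^nc_s\,X^sv\otimes X^{n-s}v'\qquad\text{with all }c_s\ne0 .
\end{equation}
This proves (i).

Suppose (ii) fails, and choose a counterexample for which $\wt v+\wt v'$ is maximal in the dominance order of $G_2$. Let $X$ be one of $e_1,e_2,f_0$. These operators raise weights by $\alpha_1,\alpha_2,\theta$. Take $a,a'$ maximal with $X^av\ne0$ and $X^{a'}v'\ne0$. By \eqref{eq:binomial} with $n=a+a'$, we have $X^av\cdot X^{a'}v'=0$. The choice of $v,v'$ forces $a=a'=0$.

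Thus $v$ is killed by $e_1,e_2,f_0$. By Lemma \ref{lem:leading}, it has the weight of some $b_k$ with $k\ge0$ and $\vp_0(b_k)=0$. Lemma \ref{lem:string} gives $k=l$, so $v$ is a multiple of $u_l$. In the same way $v'$ is a multiple of $u_m$. This contradicts $u_l\cdot u_m=u_{l+m}$.
\end{proof}

For $\Lambda\in(P_{cl}^+)_l$, a \emph{$\Lambda$-vector} is a nonzero $v\in V^l$ of weight zero such that
\[
e_i^{\langle h_i,\Lambda\rangle+1}v=0\qquad(i\in I).
\]
These are the equations that classify vertex operators in \cite{DJO}, but we do not need that interpretation.

\begin{proposition}\label{prop:exist}
For every $\Lambda\in(P_{cl}^+)_l$ there is $b\in B^l$ with $\ve(b)=\Lambda$.
\end{proposition}

\begin{proof}
If there is a $\Lambda$-vector, Lemma \ref{lem:leading} gives $b\in B^l$ with $\ve_i(b)\le\langle h_i,\Lambda\rangle$ for all $i$. Since $\langle c,\ve(b)\rangle\ge l$, all these inequalities are equalities. By Lemma \ref{lem:product}, the product of a $\Lambda$-vector and a $\Lambda'$-vector is a $(\Lambda+\Lambda')$-vector. So it is enough to find a $\Lambda_i$-vector for each $i\in I$.

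The weights $\Lambda_0$ and $\Lambda_2$ have level one. In $V^1\cong V(\theta)\oplus V(0)$, the weights $0,\alpha_i,2\alpha_i$ have multiplicities $3,1,0$. So any two of $e_0,e_1,e_2$ kill a common nonzero vector of weight zero, and the square of the third kills it too. This gives a $\Lambda_0$-vector and a $\Lambda_2$-vector.

The weight $\Lambda_1$ has level two. Put $m_\beta=\dim V^2_\beta$. By \eqref{eq:A2} we have $\ch V^2=\chi_{1,1}+\sum_{0\le p,r\le2}\chi_{p,r}$, and so
\[
m_0=1+2+2+3=8,\qquad m_{\alpha_0}=m_{\alpha_2}=1+1+2=4,\qquad m_{\alpha_0+\alpha_2}=1+1=2,\qquad m_{2\alpha_1}=1 .
\]
The nodes $0,2$ give a subalgebra of type $A_1\times A_1$. Hence the vectors of weight zero killed by $e_0$ and $e_2$ form a space of dimension $m_0-m_{\alpha_0}-m_{\alpha_2}+m_{\alpha_0+\alpha_2}=2$. The operator $e_1^2$ maps this space into the line $V^2_{2\alpha_1}$, and a nonzero vector in the kernel is a $\Lambda_1$-vector.
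\end{proof}

\subsection{Connectedness of $B^l\otimes B^l$}

The following argument is Yamane's \cite{Y}; it uses only Lemma \ref{lem:string} and (B2). We join an arbitrary element of $B^l\otimes B^l$ to $b_0\otimes b_0$.

Apply $\tf_1$ and $\tf_2$ as long as possible. The right factor is then killed by both, so it is some $b_{-k}$ with $k\ge0$. Repeated application of $\tf_0$ acts first on the left factor, and then moves the right factor to the end of its $0$-string. On the way we meet an element $b\otimes b_0$. Since $\{b_0\}=B(0)$, the operators $\tf_1,\tf_2$ lead from there to some $b_{-m}\otimes b_0$ with $m\ge0$. For $j>0$ we have $\vp_0(b_{-j})=l+j>\ve_0(b_0)$, so $\tf_0^m(b_{-m}\otimes b_0)=b_0\otimes b_0$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have just proved condition (1) of Definition \ref{def:perfect}. Conditions (2) and (3) were obtained in \S\ref{sec:fusion}. Proposition \ref{prop:level} gives (4), and shows that $\ve$ and $\vp$ agree and are injective on the minimal elements. Their image is all of $(P_{cl}^+)_l$ by Proposition \ref{prop:exist}, so (5) holds.
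\end{proof}

\end{document}
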